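\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\RR}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\star}{\circledast}

\begin{document}

\title{A short proof of the compound kernel estimates\\ for L\'evy type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
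\maketitle

\begin{abstract}
\noindent
Knopova and Kulik proved that the closure of a L\'evy type operator with H\"older coefficients and a possibly singular reference measure generates a Feller semigroup. They also proved that the parametrix series is its transition density, and that this density obeys a compound kernel upper bound and a near-diagonal lower bound. We give a short, self-contained proof of these results under the same assumptions. A single majorant controls the series, for real and for complex time. The semigroup comes from the Hille--Yosida theorem, so the series never has to be differentiated in space or regularized. Bounds for all time derivatives and the criteria for the Kato and Dynkin classes follow.
\end{abstract}

\section{Introduction}

A \emph{L\'evy type operator} without diffusion part acts on $f\in C^2_\infty(\rn)$ by
\begin{equation}\label{L}
Lf(x)=a(x)\cdot\nabla f(x)+\int_\rn\big(f(x+u)-f(x)-u\cdot\nabla f(x)\I_{\{|u|\le1\}}\big)\,m(x,u)\,\mu(du),
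\end{equation}
where $\mu$ is a L\'evy measure. If $a$ and $m$ do not depend on $x$, then $L$ generates a L\'evy process, whose law is given by a Fourier integral. For variable coefficients one has to decide whether $L$ determines a Markov process at all, and then to describe its transition probabilities.

Knopova and Kulik \cite{KK17} solved both problems under assumptions which allow $\mu$ to be singular, even discrete. In this generality the density need not be dominated by a rescaled copy of one integrable function. Their \emph{compound kernel} estimate dominates it by the convolution of such a function with a finite measure.

The proof in \cite{KK17} follows Levi's parametrix method (see \cite{Fr64}). It starts from the estimates for L\'evy densities in \cite{KK13,Kn14} and has to overcome three obstacles. Compound kernels lack the sub-convolution property, so the shape function is changed from one term of the series to the next. The sum of the series is not known to be twice differentiable in space, so positivity, the semigroup law and the generator are each obtained from an approximate fundamental solution. Finally, the time derivative requires a second series with its own estimates.

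Our proof avoids these obstacles. It has four steps.

First, we bound the terms of the series. In the $k$-th term, time is divided into $k+1$ intervals, one of which has length at least $t/(k+1)$. We take the shape function from this interval only and put everything else into the measure. This costs a factor polynomial in $k$. No two shape functions are ever convolved, and the Schwartz class bounds for the small jumps suffice as input.

Second, we construct the semigroup \emph{before} relating it to the series. The zero order approximation alone shows that $\lambda-L$ has dense range. The Hille--Yosida theorem then gives positivity, the semigroup law and the generator together, and Duhamel's formula shows that the kernel is the parametrix series.

Third, the estimates of the first step hold verbatim for complex times near the positive axis. Cauchy's inequality therefore bounds all time derivatives.

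Fourth, the lower bound follows by compactness from the positivity of $\int\varphi(v)\varphi(-v)\,dv$ for a probability density $\varphi$ which is even or real analytic.

Let us describe the related work and the origin of these ideas. The theorems, the zero order approximation, the scale $\rho_t$ and the splitting of the jumps at size $1/\rho_t$ are from \cite{KK17,KK13,Kn14}. Approximate fundamental solutions are also used in \cite{KK18,KKS21}, and Minecki and Szczypkowski \cite{MS} turned them into an abstract scheme. A direct verification, based on further regularity estimates for the series, is carried out in \cite{CZ16,GS19}. These papers treat stable-like or absolutely continuous jump kernels. We know of no shorter proof in the setting of \cite{KK17}.

Our proof of the range condition adapts the argument by which Bass and Perkins \cite{BP09} prove uniqueness for martingale problems. For smooth symbols the Hille--Yosida route is standard, see \cite{Ja02}. So is the iteration of Duhamel's formula for a semigroup already known to exist, see \cite{BK15}. Our first step is close in spirit to the passage from integral to uniform bounds in \cite{Ku19,KKS21}. Levi's series in complex time is known for second order operators, see e.g.\ \cite{CJ26}. Lower bounds for L\'evy densities were obtained by compactness in \cite{GS20}, and the use of convolution squares to prove positivity goes back at least to \cite{Sh69}. Apart from textbook analysis, the only results we use without proof are the two theorems from \cite{EK86} stated in Section~\ref{gen}.

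Section~\ref{set} contains the assumptions and the statements. Sections~\ref{constr}--\ref{bounds} carry out the four steps, and Section~\ref{appl} treats the Kato and Dynkin classes. The elementary consequences of the assumptions are proved in Appendix~A.

\section{The main results: outline and formulation}\label{set}

\subsubsection*{Notation}

We write $C_\infty=C_\infty(\rn)$ for the continuous functions vanishing at infinity, with the norm $\|\cdot\|_\infty$, and $C^2_\infty$ for the functions whose derivatives up to order two lie in $C_\infty$. The norm of $L^1(\rn)$ is $\|\cdot\|_1$, the Schwartz space is $\mathscr S$, and
\[
\widehat\nu(\xi)=\int e^{i\xi\cdot v}\nu(dv),\qquad \Fi[F](v)=(2\pi)^{-n}\int e^{-i\xi\cdot v}F(\xi)\,d\xi .
\]
For functions and measures on $\rn$, the symbol $*$ is the usual convolution. For kernels,
\[
(F*G)(x,y)=\int F(x,z)G(z,y)\,dz,\qquad (F\star G)_t=\int_0^tF_{t-s}*G_s\,ds .
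\]

\subsection{The model and the outline of the method}

Let $\mu\neq0$ be a measure on $\rn\setminus\{0\}$ with $\int(|u|^2\wedge1)\,\mu(du)<\infty$. Put
\[
q^U(\xi)=\int\big((\xi\cdot u)^2\wedge1\big)\mu(du),\quad
q^L(\xi)=\int_{|\xi\cdot u|\le1}(\xi\cdot u)^2\mu(du),\quad
q^*(r)=\sup_{|\ell|=1}q^U(r\ell).
\]
The following assumptions, which are those of \cite{KK17}, are in force throughout.
\begin{itemize}
\item[\textbf{A1.}] For some $\beta>1$ and $r_0>0$ we have $q^*(r)\le\beta\inf_{|\ell|=1}q^L(r\ell)$ for $r\ge r_0$. We set $\alpha=2/\beta$.
\item[\textbf{A2.}] $a$ and $m$ are measurable, $0<b_1\le m\le b_2$ and $|a|\le b_3$.
\item[\textbf{A3.}] $|m(x,u)-m(y,u)|+|a(x)-a(y)|\le b_4\,w(x-y)$, where $w(v)=|v|^\gamma\wedge1$ and $\gamma\in(0,1]$.
\item[\textbf{A4.}] If $\alpha\le1$, then $a=0$ and each measure $m(x,u)\mu(du)$ is symmetric.
\end{itemize}
The intrinsic scale and the shape function are
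\[
\rho_t=\inf\{r>0:\ q^*(r)=1/t\},\qquad g_t(v)=\rho_t^n e^{-\rho_t|v|}.
\]

Let
\[
q_x(\xi)=-ia(x)\cdot\xi+\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\I_{\{|u|\le1\}}\big)m(x,u)\,\mu(du)
\]
be the symbol of $L$. Then $\fp^z_t=\Fi[e^{-tq_z}]$ is the density of the L\'evy process with coefficients frozen at $z$. The parametrix series is defined by
\begin{gather}
p^0_t(x,y)=\fp^y_t(y-x),\qquad \Phi_t(x,y)=(L_x-\prt_t)p^0_t(x,y),\label{p0}\\
\Psi=\sum_{k\ge1}\Phi^{\star k},\qquad p=p^0+p^0\star\Psi .\label{series}
\end{gather}
We shall find functions $K_t$, bounded in $L^1$, such that $p^0_t$ and $t^{1-\gamma/2}\Phi_t$ are dominated by $CK_t(y-x)$. These functions satisfy
\[
K_s\le C(t/s)^{n/\alpha}\,g_t*K_s,\qquad s\le t,
\]
and this inequality replaces the sub-convolution property.

\subsection{Main results}

\begin{theorem}\label{t1}
The series and the integrals in \eqref{series} converge absolutely. The series $\sum_k\Phi^{\star k}$ and $\sum_k p^0\star\Phi^{\star k}=p^0\star\Psi$ converge uniformly on $[t_0,T]\times\rn\times\rn$ whenever $0<t_0<T$. The function $p_t(x,y)$ is continuous on $(0,\infty)\times\rn\times\rn$.
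\end{theorem}

\begin{theorem}\label{t2}
The operators $S_tf(x)=\int p_t(x,y)f(y)\,dy$ form a strongly continuous, positive, conservative semigroup on $C_\infty$ with the strong Feller property. Its generator $A$ is the closure of $(L,C^2_\infty)$. The associated Markov process is the unique solution of the martingale problem for $(L,C^2_\infty)$.
\end{theorem}

\begin{theorem}\label{t3}
All derivatives $\prt_t^jp_t(x,y)$ exist and are jointly continuous. For every $T>0$ there are $C,\eps>0$ and sub-probability measures $Q_t$ such that
\begin{equation}\label{der}
|\prt_t^jp_t(x,y)|\le C\,j!\,(\eps t)^{-j}\,(g_t*Q_t)(y-x),\qquad j\ge0,\ t\in(0,T],\ x,y\in\rn .
\end{equation}
Moreover, $p$ is the fundamental solution for $\prt_t-A$. That is, $p_t(\cdot,y)\in D(A)$, $\prt_tp_t(\cdot,y)=Ap_t(\cdot,y)$, and $p_t(x,y)\,dy\to\delta_x$ weakly as $t\to0$.
\end{theorem}

\begin{theorem}\label{t4}
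For every $T>0$ there are $c,C>0$ and sub-probability measures $Q_t$ such that
\[
c\,\rho_t^n\big(1-\rho_t|y-x|/c\big)_+\le p_t(x,y)\le C\,(g_t*Q_t)(y-x),\qquad t\in(0,T],\ x,y\in\rn .
\]
\end{theorem}

For a finite Borel measure $\varpi$ on $\rn$ put $\chi_t(x)=\int_0^t\int p_s(x,y)\,\varpi(dy)\,ds$. The measure is in the \emph{Dynkin class} $S_D$ if $\sup_x\chi_t(x)<\infty$ for some $t>0$. It is in the \emph{Kato class} $S_K\subset S_D$ if $\sup_x\chi_t(x)\to0$ as $t\to0$. Let
\[
V_x(s)=\varpi\{y:|y-x|\le s\},\qquad V=\sup_xV_x,\qquad J(\delta,V)=\int_0^\delta\frac{V(s)\,ds}{s^{n+1}q^*(1/s)} .
\]

\begin{theorem}\label{t5}
If $J(\delta,V)<\infty$ for some $\delta>0$, then $\varpi\in S_K$. If $\varpi\in S_D$, then $\sup_xJ(\delta,V_x)<\infty$ for some $\delta>0$. If $\varpi\in S_K$, then $\sup_xJ(\delta,V_x)\to0$ as $\delta\to0$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.7 of \cite{KK17}, where \eqref{der} is proved for $j\le1$. As in that paper, the theorems assert the existence of the measures $Q_t$. The measures we construct differ from the ones constructed there.
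\end{remark}

\section{Construction of the parametrix series. Proof of Theorem~\ref{t1}}\label{constr}

It is enough to work on $(0,T]$ with an arbitrary $T\ge1/q^*(1)$; for such $T$ we have $\rho_T\le1$. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $T$, $n$, $\mu$ and the constants in \textbf{A1}--\textbf{A3}. We put $\eta=\gamma/2$ and $b=\max(b_2,b_3,b_4)$.

\subsection{Symbols and the scale function}

Let $\cQ$ be the set of functions
\[
\sigma(\xi)=-i\ba\cdot\xi+\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\I_{\{|u|\le1\}}\big)\bm(u)\,\mu(du),
\]
where $\ba\in\rn$, $\bm$ is real and measurable, and $|\ba|,|\bm|\le b$. If $\alpha\le1$, we also require that $\ba=0$ and that $\bm\mu$ is symmetric. Let $\cQ_+$ be the convex subset where $\bm\ge b_1$. By \textbf{A2}--\textbf{A4},
\begin{equation}\label{inQ}
q_x\in\cQ_+,\qquad q_y-q_x\in w(y-x)\,\cQ .
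\end{equation}
For every $r>0$ we can write
\begin{equation}\label{split}
\sigma(\xi)=-i\ba_r\cdot\xi+\int_{r|u|\le1}(1-e^{i\xi\cdot u}+i\xi\cdot u)\,\bm\,d\mu+\int_{r|u|>1}(1-e^{i\xi\cdot u})\,\bm\,d\mu,
\end{equation}
where $\ba_r=\ba+\int u\,(\I_{\{r|u|\le1\}}-\I_{\{|u|\le1\}})\,\bm\,d\mu$. Since $r^2|u|^2\wedge1\le\sum_i(r^2u_i^2\wedge1)$,
\begin{equation}\label{mass}
\int(r^2|u|^2\wedge1)\,\mu(du)\le n\,q^*(r).
\end{equation}
The next proposition is proved in Appendix~A.

\begin{proposition}\label{scal}
\begin{itemize}
\item[a)] The function $q^*$ increases continuously from $0$ to $\infty$. The function $r^{-2}q^*(r)$ is non-increasing, and $r^{-\alpha}q^*(r)$ is non-decreasing on $[r_0,\infty)$. Furthermore,
\begin{gather}
q^*(\lambda r)\ge c\lambda^\alpha q^*(r),\qquad \lambda\ge1,\ r\ge\rho_T,\label{qscal}\\
\rho_t\le\rho_s\le C(t/s)^{1/\alpha}\rho_t,\qquad \rho_t^{-1}\le Ct^{1/2},\qquad 0<s\le t\le T.\label{rho}
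\end{gather}
\item[b)] For $\sigma\in\cQ$ and $r\ge\rho_T$ we have $r|\ba_r|\le Cq^*(r)$.
\item[c)] There is a disc $U=\{\zeta\in\mathbb C:|\zeta-1|<\eps\}$, $\eps\in(0,1)$, such that
\[
\RR\big(\zeta q(\xi)\big)\ge c\,q^*(|\xi|)-C,\qquad q\in\cQ_+,\ \zeta\in U,\ \xi\in\rn .
\]
\end{itemize}
\end{proposition}

\subsection{The majorant}

For $t\in(0,T]$ let
\[
\Lambda_t(du)=\frac t{2n}\I_{\{\rho_t|u|>1\}}\mu(du),\qquad M_t=\sum_{k\ge0}\Lambda_t^{*k},\qquad h_t(v)=\rho_t^n(1+\rho_t|v|)^{-n-2},
\]
and define
\[
H_t=h_t*M_t,\qquad K_t=(1+t^{-\eta}w)H_t .
\]
By \eqref{mass}, $\Lambda_t(\rn)\le1/2$, and hence $M_t(\rn)\le2$. The function $K_t(v)$ is jointly measurable in $(t,v)$.

\begin{lemma}\label{maj}
For $0<s\le t\le T$,
\begin{gather}
\|wH_t\|_1\le Ct^\eta,\qquad \|K_t\|_1\le C,\label{K1}\\
K_t(v)\le CK_t(v')\quad\text{if }\rho_t|v-v'|\le1,\label{K2}\\
K_s\le C(t/s)^{n/\alpha}\,g_t*K_s .\label{K3}
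\end{gather}
In particular, $H_t\le K_t\le C\rho_t^n$.
\end{lemma}

\begin{proof}
Since $w(u)=(|u|^2\wedge1)^\eta$ and $\Lambda_t(\rn)\le1$, H\"older's inequality gives
\[
\int w\,d\Lambda_t\le\Big(\int(|u|^2\wedge1)\,\Lambda_t(du)\Big)^\eta\le Ct^\eta .
\]
The function $w$ is subadditive, so $\int w\,dM_t\le\sum_kk2^{1-k}\int w\,d\Lambda_t\le Ct^\eta$. By \eqref{rho} we also have $\|wh_t\|_1\le C\rho_t^{-\gamma}\le Ct^\eta$. Using subadditivity once more, we obtain \eqref{K1}.

Let $\rho_t|v-v'|\le1$. Then $h_t(v-u)\le2^{n+2}h_t(v'-u)$ for all $u$, and $w(v)\le w(v')+Ct^\eta$. This proves \eqref{K2}.

Averaging \eqref{K2} over $v'$, with $s$ in place of $t$, gives $K_s\le Cg_s*K_s$. Since $\rho_s\ge\rho_t$, we have $g_s\le(\rho_s/\rho_t)^ng_t$, and \eqref{K3} follows from \eqref{rho}.
\end{proof}

\subsection{Estimates for $p^0_t(x,y)$ and $\Phi_t(x,y)$}

\begin{lemma}\label{frozen}
For $q\in\cQ_+$, $\sigma\in\cQ$, $t\in(0,T]$, $\zeta\in U$ and $j=0,1,2$,
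\[
\big|\nabla^j\Fi[e^{-\zeta tq}]\big|\le C\rho_t^jH_t,\qquad \big|\Fi[t\sigma e^{-\zeta tq}]\big|\le CH_t .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_t$, so that $tq^*(\rho)=1$. By \eqref{split} with $r=\rho$,
\[
t\sigma(\xi)=\psi_\sigma(\xi/\rho)+\nu_\sigma(\rn)-\widehat{\nu_\sigma}(\xi),
\]
where $\nu_\sigma=t\I_{\{\rho|u|>1\}}\bm\mu$ and
\[
\psi_\sigma(\xi)=-it\rho\,\ba_\rho\cdot\xi+t\int_{\rho|u|\le1}(1-e^{i\xi\cdot\rho u}+i\xi\cdot\rho u)\,\bm\,d\mu .
\]
The same formulas apply to $q$. Note that $|\nu_\sigma|\le2nb\Lambda_t$.

We have $t\rho|\ba_\rho|\le C$ by Proposition~\ref{scal}b, and $t\int_{\rho|u|\le1}|\rho u|^k\mu(du)\le n$ for $k\ge2$ by \eqref{mass}. Hence $\psi_\sigma$ and all its partial derivatives are bounded by $C(1+|\xi|^2)$. By Proposition~\ref{scal}c and \eqref{qscal},
\begin{equation}\label{coerc}
\RR\big(\zeta\psi_q(\xi)\big)\ge c\,t\,q^*(\rho|\xi|)-C\ge c|\xi|^\alpha-C .
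\end{equation}
Therefore $e^{-\zeta\psi_q}$ and $\psi_\sigma e^{-\zeta\psi_q}$ stay in a bounded subset of $\mathscr S$ as $q,\sigma,t,\zeta$ vary. So do
\[
\varphi=\Fi[e^{-\zeta\psi_q}],\qquad \tilde\varphi=\Fi[\psi_\sigma e^{-\zeta\psi_q}].
\]
With the notation $\varphi_\rho=\rho^n\varphi(\rho\,\cdot)$, this gives $|\nabla^j\varphi_\rho|\le C\rho^jh_t$ and $|\tilde\varphi_\rho|\le Ch_t$.

The large jumps contribute the complex measure
\[
\Pi=e^{-\zeta\nu_q(\rn)}\sum_{k\ge0}\frac{\zeta^k\nu_q^{*k}}{k!},\qquad |\Pi|\le\sum_{k\ge0}\frac{(4nb)^k}{k!}\Lambda_t^{*k}\le e^{4nb}M_t .
\]
Comparing Fourier transforms, we find
\begin{equation}\label{fact}
\Fi[e^{-\zeta tq}]=\varphi_\rho*\Pi,\qquad
\Fi[t\sigma e^{-\zeta tq}]=\tilde\varphi_\rho*\Pi+\varphi_\rho*\Pi*\big(\nu_\sigma(\rn)\delta_0-\nu_\sigma\big).
\end{equation}
Both estimates follow, because $M_t*\Lambda_t\le M_t$.
\end{proof}

For $\tau$ in the open set $\Sigma=\{\zeta t:\zeta\in U,\ 0<t\le T\}$ put
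\[
p^0_\tau(x,y)=\Fi[e^{-\tau q_y}](y-x),\qquad \Phi_\tau(x,y)=\Fi[(q_y-q_x)e^{-\tau q_y}](y-x).
\]
The symbol $q_x(\xi)$ is continuous in $x$ and bounded by $C(1+|\xi|^2)$. Also, $|e^{-\zeta tq_y(\xi)}|\le Ce^{-ct|\xi|^\alpha}$ by Proposition~\ref{scal}. Thus $\Phi$, $p^0$ and the $x$-derivatives of $p^0$ are continuous on $\Sigma\times\rn\times\rn$ and holomorphic in $\tau$. For real $\tau$ the definitions agree with \eqref{p0}, since $L_xe^{i\xi\cdot x}=-q_x(\xi)e^{i\xi\cdot x}$. By Lemma~\ref{frozen} and \eqref{inQ}, for $j=0,1,2$,
\begin{equation}\label{basic}
|\nabla_x^jp^0_{\zeta t}(x,y)|\le C\rho_t^jK_t(y-x),\qquad |\Phi_{\zeta t}(x,y)|\le Ct^{\eta-1}K_t(y-x).
\end{equation}

\subsection{Convolution powers}

Let $(F,\theta)$ be either $(p^0,1)$ or $(\Phi,\eta)$. Let $\Delta_k$ be the simplex of all $(s_0,\dots,s_k)$ with $s_i>0$ and $\sum s_i=1$, equipped with $ds=ds_1\cdots ds_k$. Put $F^{(0)}=F$ and
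\[
F^{(k)}_\tau=\tau^k\int_{\Delta_k}F_{\tau s_0}*\Phi_{\tau s_1}*\dots*\Phi_{\tau s_k}\,ds,\qquad\tau\in\Sigma .
\]
For real $\tau$ this is $(F\star\Phi^{\star k})_\tau$.

\begin{lemma}\label{powers}
The function $F^{(k)}$ is continuous on $\Sigma\times\rn\times\rn$ and holomorphic in $\tau$. There are functions $E_{t,k}\ge0$ such that, for $\zeta\in U$ and $t\in(0,T]$,
\[
|F^{(k)}_{\zeta t}(x,y)|\le(g_t*E_{t,k})(y-x),\qquad \|E_{t,k}\|_1\le\frac{C^{k+1}\,t^{\theta-1+k\eta}}{\Gamma(\theta+k\eta)} .
\]
The bound remains valid if $F$ and $\Phi$ are replaced by their absolute values under the integrals.
\end{lemma}

\begin{proof}
Put $\omega(s)=s_0^{\theta-1}(s_1\cdots s_k)^{\eta-1}$ and $K^s=K_{ts_0}*\dots*K_{ts_k}$. By \eqref{basic},
\[
|\zeta t|^k\,\big(|F_{\zeta ts_0}|*|\Phi_{\zeta ts_1}|*\dots*|\Phi_{\zeta ts_k}|\big)(x,y)\le C^{k+1}t^{\theta-1+k\eta}\,\omega(s)\,K^s(y-x).
\]
One of the $s_i$ is at least $1/(k+1)$. Applying \eqref{K3} to that factor only, we get
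\begin{equation}\label{key}
K^s\le C(k+1)^{n/\alpha}\,g_t*K^s\le C^{k+1}g_t*K^s .
\end{equation}
So we may take $E_{t,k}=C^{k+1}t^{\theta-1+k\eta}\int_{\Delta_k}\omega(s)K^s\,ds$. The bound on its norm follows from $\|K^s\|_1\le C^{k+1}$ and Dirichlet's integral
\[
\int_{\Delta_k}\omega(s)\,ds=\frac{\Gamma(\theta)\Gamma(\eta)^k}{\Gamma(\theta+k\eta)} .
\]

Now fix $t$ and $s$. Write the space integral in terms of the increments $v_0,\dots,v_{k-1}$ of the first $k$ kernels. The last kernel is bounded, so the integrand is dominated by a multiple of $\prod_{i<k}K_{ts_i}(v_i)$, uniformly in $(\zeta,x,y)$. Hence the space integral is continuous in $(\zeta,x,y)$ and holomorphic in $\zeta$. By \eqref{key} it is at most $\omega(s)$ times a constant depending on $k$ and $t$. Integration over $\Delta_k$ therefore preserves both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We have $g_t*E_{t,k}\le\rho_t^n\|E_{t,k}\|_1$, and $\sum_kR^k/\Gamma(\theta+k\eta)<\infty$ for every $R>0$. Hence $\sum_kF^{(k)}_{\zeta t}(x,y)$ converges absolutely and uniformly in $\zeta\in U$, $t\in[t_0,T]$ and $x,y\in\rn$. For $F=\Phi$ and real time the sum is $\Psi$. For $F=p^0$ it is $p^0+p^0\star\Psi$, by the last assertion of Lemma~\ref{powers} and Fubini's theorem. Continuity follows from uniform convergence.
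\end{proof}

The proof also shows that $p$ extends to a continuous function on $\Sigma\times\rn\times\rn$ which is holomorphic in time. With $F=p^0$ and $E_t=\sum_{k\ge0}E_{t,k}$, it gives
\begin{equation}\label{up}
|p_{\zeta t}(x,y)|\le(g_t*E_t)(y-x),\qquad\|E_t\|_1\le C,\qquad |p_t-p^0_t|\le Ct^\eta\rho_t^n .
\end{equation}

\section{The range condition and Duhamel's formula. Proof of Theorem~\ref{t2}}\label{gen}

We use two classical facts about a densely defined linear operator $B$ in $C_\infty$.
\begin{itemize}
\item[(HY)] Suppose that $Bf(x_0)\le0$ whenever $f\in D(B)$ and $f(x_0)=\sup f\ge0$ (the positive maximum principle). Suppose also that $\lambda-B$ has dense range for some $\lambda>0$. Then $B$ is closable, and its closure generates a strongly continuous positive contraction semigroup \cite[Thm.~4.2.2]{EK86}.
\item[(MP)] If this semigroup is conservative, then for each initial law it is the transition semigroup of a c\`adl\`ag Markov process. This process solves the martingale problem for $B$, and every solution with the same initial law has the same finite-dimensional distributions \cite[Thm.~4.2.7, Prop.~4.1.7, Thm.~4.4.1]{EK86}.
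\end{itemize}

Let $P^0_t$ and $\Phi_t$ denote the integral operators with kernels $p^0_t$ and $\Phi_t$.

\begin{lemma}\label{zero}
For $t\in(0,T]$ these operators act in $C_\infty$, with $\|P^0_t\|\le C$ and $\|\Phi_t\|\le Ct^{\eta-1}$. For $f\in C_\infty$, the maps $t\mapsto P^0_tf$ and $t\mapsto\Phi_tf$ are continuously differentiable in norm, $P^0_tf\in C^2_\infty$, and
\begin{equation}\label{eqP}
\prt_tP^0_tf=LP^0_tf-\Phi_tf,\qquad \lim_{t\to0}\|P^0_tf-f\|_\infty=0 .
\end{equation}
\end{lemma}

\begin{proof}
A continuous kernel dominated by a multiple of $K_t(y-x)$ maps $C_\infty$ into itself: substitute $y=x+v$ and use dominated convergence. By \eqref{basic} this applies to $\Phi_t$ and to $\nabla^j_xp^0_t$, $j\le2$, and \eqref{K1} gives the norm bounds.

By \eqref{K2} we may differentiate $P^0_tf$ twice in $x$ under the integral, so $P^0_tf\in C^2_\infty$. By Taylor's formula, for fixed $t$,
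\[
\int\big|p^0_t(x+u,y)-p^0_t(x,y)-u\cdot\nabla_xp^0_t(x,y)\I_{\{|u|\le1\}}\big|\,dy\le C_t(|u|^2\wedge1).
\]
Thus $L$ may also be applied under the integral.

The functions $P^0_{\zeta t}f(x)$ and $\Phi_{\zeta t}f(x)$ are holomorphic in $\zeta\in U$ and bounded uniformly in $x$. Cauchy's formula shows that they are smooth in $t$ in the sup-norm and may be differentiated under the integral. The equation in \eqref{eqP} now follows from \eqref{p0}.

It remains to find the limit. Let $y=x+v$. We have
\[
e^{-tq_y}-e^{-tq_x}=-\int_0^1t(q_y-q_x)\,e^{-t(sq_y+(1-s)q_x)}\,ds .
\]
Since $\cQ_+$ is convex, Lemma~\ref{frozen} and \eqref{inQ} give $|\fp^{x+v}_t(v)-\fp^x_t(v)|\le Cw(v)H_t(v)$. Given $\kappa>0$, uniform continuity provides $R$ such that $|f(x+v)-f(x)|\le\kappa+Rw(v)$ for all $x,v$. As $\fp^x_t$ is a probability density and $\fp^x_t\le CH_t$,
\begin{align*}
|P^0_tf(x)-f(x)|&\le\int|\fp^{x+v}_t(v)-\fp^x_t(v)|\,|f(x+v)|\,dv+\int\fp^x_t(v)\,|f(x+v)-f(x)|\,dv\\
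&\le\kappa+C(\|f\|_\infty+R)\,\|wH_t\|_1 .
\end{align*}
The last norm tends to zero by \eqref{K1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{1. Generation.} By \textbf{A2}, \textbf{A3} and dominated convergence, $L$ maps $C^2_\infty$ into $C_\infty$. The positive maximum principle is evident from \eqref{L}. Let $l$ be a bounded functional on $C_\infty$ which vanishes on $(\lambda-L)C^2_\infty$. By \eqref{eqP},
\[
\frac d{dt}\Big(e^{-\lambda t}\,l(P^0_tf)\Big)=-e^{-\lambda t}\,l(\Phi_tf),\qquad f\in C_\infty .
\]
Integration over $(0,T)$ gives
\[
l(f)=e^{-\lambda T}l(P^0_Tf)+\int_0^Te^{-\lambda t}\,l(\Phi_tf)\,dt,\qquad\text{so}\qquad
\|l\|\le C(e^{-\lambda T}+\lambda^{-\eta})\|l\| .
\]
For large $\lambda$ this forces $l=0$, so the range of $\lambda-L$ is dense. By (HY), the closure $A$ of $(L,C^2_\infty)$ generates a positive contraction semigroup $e^{tA}$.

\emph{2. Identification.} Since $P^0_sf\in C^2_\infty\subset D(A)$, equation \eqref{eqP} gives
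\[
\frac d{ds}\,e^{(t-s)A}P^0_sf=-e^{(t-s)A}\Phi_sf,\qquad 0<s<t .
\]
Hence $e^{tA}f=P^0_tf+\int_0^te^{(t-s)A}\Phi_sf\,ds$. Iterating this identity, we obtain
\[
e^{tA}f=\sum_{k<N}\int(p^0\star\Phi^{\star k})_t(\cdot,y)f(y)\,dy+t^N\int_{\Delta_N}e^{ts_0A}\Phi_{ts_1}\cdots\Phi_{ts_N}f\,ds ,
\]
where the term with $k=0$ is $P^0_tf$. The remainder has norm at most $C^Nt^{N\eta}\|f\|_\infty/\Gamma(1+N\eta)$, which tends to zero. By Lemma~\ref{powers} the sum tends to $S_tf$. Thus $S_t=e^{tA}$. In particular, the continuous kernel $p_t$ is non-negative.

\emph{3. The remaining properties.} Take $f_0\in C_c^\infty(\rn)$ with $f_0(0)=1$, and let $f_k=f_0(\cdot/k)$. Then
\[
\|S_tf_k-f_k\|_\infty\le t\|Lf_k\|_\infty\le C_{f_0}\,t\Big(\frac1k+\int_{|u|>1}\Big(\frac{|u|}k\wedge1\Big)\mu(du)\Big)\to0 .
\]
By dominated convergence, $\int p_t(x,y)\,dy=1$. By Scheff\'e's lemma, $x\mapsto p_t(x,\cdot)$ is then continuous in $L^1$, which gives the strong Feller property. The statement on the martingale problem is (MP).
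\end{proof}

\section{Time derivatives. Proof of Theorem~\ref{t3}}\label{time}

Put $Q_t(dv)=E_t(v)\,dv/C$, with $C$ from \eqref{up}. Cauchy's formula for the function $\zeta\mapsto p_{\zeta t}(x,y)$ on $U$ gives the joint continuity of the time derivatives. Together with \eqref{up} it gives \eqref{der}.

Since $g_t*Q_t\in C_\infty$, we have $p_t(\cdot,y)\in C_\infty$. The semigroup law gives
\begin{equation}\label{CK}
\int p_s(x,z)p_t(z,y)\,dz=p_{t+s}(x,y)
\end{equation}
for almost all $y$. Both sides are continuous in $y$, so it holds for all $y$. By \eqref{der} with $j=2$, the function $\prt_t^2p_t$ is bounded, locally uniformly in $t>0$. Hence, as $s\to0$,
\[
\frac{S_sp_t(\cdot,y)-p_t(\cdot,y)}s=\frac{p_{t+s}(\cdot,y)-p_t(\cdot,y)}s\to\prt_tp_t(\cdot,y)\quad\text{uniformly}.
\]
This means that $p_t(\cdot,y)\in D(A)$ and $Ap_t(\cdot,y)=\prt_tp_t(\cdot,y)$. Finally, the probability measures $p_t(x,y)\,dy$ converge weakly to $\delta_x$, because $S_tf\to f$ for $f\in C_\infty$. \qed

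\section{Upper and lower bounds. Proof of Theorem~\ref{t4}}\label{bounds}

The upper bound is \eqref{der} with $j=0$. For the lower bound we begin with the frozen densities.

\begin{lemma}\label{low}
There is $c>0$ such that $\fp^z_t(v)\ge c\rho_t^n$ whenever $z\in\rn$, $t\in(0,T]$ and $\rho_t|v|\le c$.
\end{lemma}

\begin{proof}
Consider all the functions $\varphi$ from the proof of Lemma~\ref{frozen} with $\zeta=1$. They are probability densities, because $\psi_q$ is a L\'evy--Khinchin exponent. They form a bounded subset of $\mathscr S$, so their closure $\mathcal C$ in $\mathscr S$ is compact. Every $\varphi\in\mathcal C$ is a probability density, and $|\widehat\varphi(\xi)|\le Ce^{-c|\xi|^\alpha}$ by \eqref{coerc}. We claim that
\[
I(\varphi)=\int\varphi(v)\varphi(-v)\,dv>0,\qquad\varphi\in\mathcal C .
\]
If $\alpha\le1$, then every $\psi_q$ is even. Hence $\varphi$ is even and $I(\varphi)=\int\varphi^2>0$. If $\alpha>1$, then $\varphi$ extends to an entire function. Hence the open set $\{\varphi>0\}$ is dense in $\rn$ and meets its reflection. This proves the claim. Since $I$ is continuous on $\mathcal C$, it is bounded away from zero there.

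Now use \eqref{fact} at time $t/2$, with $\zeta=1$, $q=q_z$ and $\rho=\rho_{t/2}\ge\rho_t$. Here $\Pi\ge e^{-nb}\delta_0$, so
\[
\fp^z_t(0)=\int\fp^z_{t/2}(v)\,\fp^z_{t/2}(-v)\,dv\ge e^{-2nb}\rho^nI(\varphi)\ge c\rho_t^n .
\]
It remains to note that $|\nabla\fp^z_t|\le C\rho_tH_t\le C\rho_t^{n+1}$ by Lemmas~\ref{frozen} and~\ref{maj}.
\end{proof}

By Lemma~\ref{low} and the last inequality in \eqref{up}, there are $c_1,t_1>0$ such that
\begin{equation}\label{near}
p_t(x,y)\ge c_1\rho_t^n\qquad\text{if }\rho_t|y-x|\le c_1,\ t\le t_1 .
\end{equation}
Let $t\le2t_1\wedge T$, $R=c_1/(2\rho_{t/2})$ and $|y-x|\le R$. Then \eqref{CK} and \eqref{near} give
\[
p_t(x,y)\ge\int_{|z-x|\le R}p_{t/2}(x,z)\,p_{t/2}(z,y)\,dz\ge c\rho_{t/2}^n .
\]
Since $\rho_t\le\rho_{t/2}\le C\rho_t$, the bound \eqref{near} extends to $t\le2t_1\wedge T$ with a smaller $c_1$. After finitely many doublings it holds on $(0,T]$. As $p\ge0$, this implies the lower bound in Theorem~\ref{t4}. \qed

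\section{Proof of Theorem~\ref{t5}}\label{appl}

Tile $\rn$ by cubes of diameter $1/\rho_t$. Each has $\varpi$-measure at most $V(1/\rho_t)$. Summing over the cubes gives $\int g_t(y-z)\,\varpi(dy)\le C\rho_t^nV(1/\rho_t)$ for all $z$. By the upper bound and \eqref{near}, with some $c\le1$,
\[
c\rho_t^nV_x(c/\rho_t)\le\int p_t(x,y)\,\varpi(dy)\le C\rho_t^nV(1/\rho_t).
\]
By Proposition~\ref{scal}a, $\lambda^\alpha\le q^*(\lambda r)/q^*(r)\le\lambda^2$ for $\lambda\ge1$ and $r\ge r_0$. Thus, for small $s$, the function $t(s)=1/q^*(1/s)$ is locally Lipschitz and strictly increasing. Its inverse is $s=1/\rho_t$, and $\alpha t(s)/s\le t'(s)\le2t(s)/s$ almost everywhere.

Integrate the above inequalities in time and make this substitution. On the left, also replace $cs$ by $s$ and use $q^*(c/s)\le q^*(1/s)$. For small $t$ we obtain
\[
c^{n+1}\alpha\,J(c/\rho_t,V_x)\le\chi_t(x)\le CJ(1/\rho_t,V).
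\]
Since $1/\rho_t\to0$ as $t\to0$, all three assertions follow. \qed

\section*{Appendix A}

\begin{proof}[Proof of Proposition~\ref{scal}]
a) For each $u$, the function $r^2(\ell\cdot u)^2\wedge1$ is non-decreasing in $r$, and it becomes non-increasing after division by $r^2$. The function $q^*$ inherits both properties and is therefore continuous. It is positive by \eqref{mass}, and $q^*(0+)=0$ because $q^*(r)\le\int(r^2|u|^2\wedge1)\,\mu(du)$.

By Tonelli's theorem, $r\mapsto q^U(r\ell)$ is locally absolutely continuous with derivative $2q^L(r\ell)/r$. For $r\ge r_0$ this derivative is at least $\alpha q^U(r\ell)/r$, by \textbf{A1}. So $r^{-\alpha}q^U(r\ell)$ is non-decreasing on $[r_0,\infty)$, and so is its supremum over $\ell$. In particular, $q^*(\infty)=\infty$.

Between $\rho_T$ and $r_0$ the function $r^{-\alpha}q^*(r)$ is bounded above and away from zero, and \eqref{qscal} follows. Taking $r=\rho_t$ and $\lambda=\rho_s/\rho_t\ge1$ in \eqref{qscal}, we get the first part of \eqref{rho}. The second part follows from $\rho_t^{-2}q^*(\rho_t)\le\rho_T^{-2}q^*(\rho_T)$.

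b) If $\alpha\le1$, then $\ba_r=0$. Let $\alpha>1$. For $r\ge\rho_T$,
\[
|\ba_r|\le C+b\int_{1/r<|u|\le1}|u|\,\mu(du),
\]
and $1\le Cq^*(r)/r$ by \eqref{qscal}. The integral vanishes if $r\le1$. Let $r>1$. For $s\in[1/r,1]$, \eqref{mass} and \eqref{qscal} give $\mu\{|u|>s\}\le nq^*(1/s)\le C(rs)^{-\alpha}q^*(r)$. Hence the integral is at most
\[
\frac1r\,\mu\{|u|>1/r\}+\int_{1/r}^1\mu\{|u|>s\}\,ds\le\frac{Cq^*(r)}r\Big(1+\frac1{\alpha-1}\Big).
\]

c) For $|\xi|\ge1$, use \eqref{split} with $r=|\xi|$. By b) and \eqref{mass} we get $|q(\xi)|\le Cq^*(|\xi|)$. For $|\xi|\le1$ we have $|q(\xi)|\le C$. On the other hand, $1-\cos x\ge x^2/3$ for $|x|\le1$. Hence $\RR q(\xi)\ge b_1q^L(\xi)/3\ge c\,q^*(|\xi|)-C$ by \textbf{A1}. Since $\RR(\zeta q)\ge\RR q-|\zeta-1|\,|q|$, it suffices to choose $\eps$ small.
\end{proof}

\begin{thebibliography}{KKS21}

\bibitem[BK15]{BK15} V.~Bally, A.~Kohatsu-Higa, A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.} 25 (2015).

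\bibitem[BP09]{BP09} R.~F.~Bass, E.~A.~Perkins, A new technique for proving uniqueness for martingale problems. \emph{Ast\'erisque} 327 (2009); arXiv:0710.0860.

\bibitem[CZ16]{CZ16} Z.-Q.~Chen, X.~Zhang, Heat kernels and analyticity of non-symmetric jump diffusion semigroups. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[CJ26]{CJ26} G.~Cho, H.~C.~Jang, Statistical uniformization of surfaces by heat-kernel Fisher information. arXiv:2610.37520.

\bibitem[EK86]{EK86} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Fr64]{Fr64} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem[GS19]{GS19} T.~Grzywny, K.~Szczypkowski, Heat kernels of non-symmetric L\'evy-type operators. \emph{J. Differential Equations} 267 (2019); arXiv:1804.01313.

\bibitem[GS20]{GS20} T.~Grzywny, K.~Szczypkowski, L\'evy processes: concentration function and heat kernel bounds. \emph{Bernoulli} 26 (2020); arXiv:1907.00778.

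\bibitem[Ja02]{Ja02} N.~Jacob, \emph{Pseudo Differential Operators and Markov Processes, Vol.~II}. Imperial College Press, 2002.

\bibitem[Kn14]{Kn14} V.~Knopova, Compound kernel estimates for the transition probability density of a L\'evy process in $\rn$. \emph{Theory Probab. Math. Statist.} 89 (2014), 57--70.

\bibitem[KK13]{KK13} V.~Knopova, A.~Kulik, Intrinsic small time estimates for distribution densities of L\'evy processes. \emph{Random Oper. Stoch. Equ.} 21 (2013); arXiv:1208.1348.

\bibitem[KK17]{KK17} V.~Knopova, A.~Kulik, Intrinsic compound kernel estimates for the transition probability density of L\'evy-type processes and their applications. \emph{Probab. Math. Statist.} 37 (2017), 53--100; arXiv:1308.0310.

\bibitem[KK18]{KK18} V.~Knopova, A.~Kulik, Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

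\bibitem[KKS21]{KKS21} V.~Knopova, A.~Kulik, R.~L.~Schilling, Construction and heat kernel estimates of general stable-like Markov processes. \emph{Dissertationes Math.} 569 (2021); arXiv:2005.08491.

\bibitem[Ku19]{Ku19} A.~Kulik, Approximation in law of locally $\alpha$-stable L\'evy-type processes by non-linear regressions. \emph{Electron. J. Probab.} 24 (2019); arXiv:1808.06779.

\bibitem[MS]{MS} J.~Minecki, K.~Szczypkowski, Non-symmetric L\'evy-type operators. arXiv:2112.13101.

\bibitem[Sh69]{Sh69} M.~Sharpe, Zeroes of infinitely divisible densities. \emph{Ann. Math. Statist.} 40 (1969).

\end{thebibliography}

\end{document}
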